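\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dR}{\dot{\mathbb{R}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sym}{\mathrm{Sym}(n)}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}

\title[A midpoint proof of the Bolker condition]{Ellipsoid and hyperboloid Radon transforms; a midpoint proof of the Bolker condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Webber, Holman and Quinto on the Radon transform over quadrics centered on a hypersurface, $S$. The transform satisfies the Bolker condition on a connected open set that meets no tangent plane to $S$, and the converse holds when the set of quadratic forms is discrete. The left projection is governed by a polynomial map of degree two, and the differences of such a map are given by its differential at midpoints. This one identity yields the immersion property, injectivity and the converse, with no coordinates on $S$. We also identify the one planar configuration that must be excluded from the converse when the singular quadrics are left out of the data.
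\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the main theorem of Webber, Holman and Quinto \cite[Theorem 3.1]{WHQ}. The theorem concerns a Radon transform, $R_M$, which integrates a function supported in a connected open set $D\subset\rn$ over the quadrics $(x-s)\cdot A(x-s)=t$. The center $s$ lies on a hypersurface $S$, and $A$ ranges over a manifold $M$ of invertible symmetric matrices. It states that $R_M$ satisfies the Bolker condition if no tangent plane to $S$ meets $D$, and that this hypothesis is necessary when $\dim M=0$. The Bolker condition is what prevents backprojection from adding singularities to an image \cite{GS,Q}.

The spherical case, $M=\{I\}$, was studied first. In \cite{SU}, Stefanov and Uhlmann consider circles centered on a curve, and analyze the artifacts at mirror points across its tangent lines. In \cite{NP}, Nguyen and Pham consider spheres centered on a hypersurface, and show that the left projection drops rank on the tangent planes.

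In \cite{WHQ}, the authors begin with the case in which $S$ is a graph. They prove the immersion property by writing out a block Jacobian and row reducing one of its blocks. For injectivity, they use an intermediate value argument to place $D$ above all the tangent planes at once, and then make a second calculation with the null space of a matrix. The general case is reduced to that of a graph by rigid motions and a covering of $S$.

In \cite{AFKNQ}, Ambartsoumian, Felea, Krishnan, Nolan and Quinto compute the same Jacobian in graph coordinates, and go on to describe the folds, cusps and blowdowns that occur on the tangent planes. Related transforms are treated in \cite{WHQ2}, again with local graphs, and in \cite{WQ}, where immersion and injectivity are the subjects of separate theorems. We know of no earlier proof of the theorem of \cite{WHQ} that is shorter than the original.

In our work, there is only one calculation. For a fixed center and matrix, the left projection reduces to a polynomial map $F$ of degree two, so that
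\[
F(m+h)-F(m-h)=2\,\dd F_m h .
\]
Hence $F$ is injective on any convex set on which it is an immersion. It is an immersion exactly off the tangent plane, and the two sides of that plane are convex. Thus injectivity needs no calculation of its own. Since we look at one tangent plane at a time, we also need no graph, no comparison between different tangent planes, and no patching.

The midpoint identity is borrowed. It gives the well known short proof, usually attributed to Oda, of Wang's theorem that the Jacobian conjecture holds in degree two; see \cite{Wang,BCW}. Testing the Bolker condition with the data point held fixed is also standard; see, e.g., \cite[section 3]{MST}. The facts that the rank drops on the tangent plane, and that two points with the same image lie on opposite sides of it, are in \cite{WHQ}. Our contribution is to obtain them both, and the whole theorem, from one identity.

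One point in the statement needs care. The data set in \cite{WHQ} omits the level $t=0$, but the parametrization of the canonical relation used in the proof there includes it. With that level included, we obtain the theorem exactly as stated in \cite{WHQ}. With it omitted, the converse is false when $n=2$ and $S$ lies in a line that is null for every $A\in M$, and we prove it in every other case.

Section \ref{sect:defns} recalls the definitions we need. Section \ref{sect:theory} contains the theorem and its proof, followed by a description of the mirror points for general $M$ and by two examples.

\section{Definitions from microlocal analysis}\label{sect:defns}

Throughout, $n\geq 2$ and $\dR=\rr\setminus\{0\}$. We use the Euclidean inner product to identify covectors with vectors, both on $\rn$ and on $S$.

We need only one kind of Fourier integral operator (FIO); see \cite[section 25.2]{H}. Let $X$ and $Y$ be manifolds, and let $\Psi$ be a smooth real function on $Y\times X$ such that $\dd_y\Psi\neq0$ and $\dd_x\Psi\neq0$ wherever $\Psi=0$. Then $\sigma\Psi$, for $\sigma\in\dR$, is a nondegenerate phase function. If $a$ is smooth near $\{\Psi=0\}$, we may cut it off away from that set without changing the kernel
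\[
a\,\delta(\Psi)=\frac1{2\pi}\int_\rr e^{i\sigma\Psi(y,x)}a(y,x)\,\dd\sigma .
\]
This kernel defines an FIO $\Ec'(X)\to\Dc'(Y)$ with canonical relation
\begin{equation}\label{eq:C}
\Cc=\{(y,\sigma\,\dd_y\Psi;\ x,-\sigma\,\dd_x\Psi): \Psi(y,x)=0,\ \sigma\in\dR\}.
\end{equation}

\begin{definition}
The FIO satisfies the \emph{Bolker condition} if the left projection $\Pi_L:\Cc\to T^*Y$ is an injective immersion.
\end{definition}

\section{Ellipsoid and hyperboloid Radon transforms}\label{sect:theory}

Let $\sym$ be the manifold of invertible real symmetric $n\times n$ matrices, and let $M\subset\sym$ be a nonempty submanifold. For any symmetric matrix $A$, write $Q_A(u)=u\cdot Au$. Let $S\subset\rn$ be a smooth hypersurface. For $s\in S$, let $P_s=s+T_sS$ be the tangent plane, and let $\pi_s$ be the orthogonal projection of $\rn$ onto $T_sS$. As in \cite{WHQ}, we put $Y_M=S\times M\times\dR$ and
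\begin{equation}\label{eq:R}
R_Mf(s,A,t)=\int_{\rn}|\dd_x\Psi|\,\delta(\Psi)f(x)\,\dd x,
\qquad \Psi=t-Q_A(x-s).
\end{equation}
We call the pair $(S,M)$ \emph{exceptional} if $n=2$ and $S$ is contained in a line whose direction $v$ satisfies $Q_A(v)=0$ for every $A\in M$.

\begin{theorem}\label{thm:main}
Let $S\subset\rn$ be a smooth connected hypersurface, let $D\subset\rn$ be open and connected, and let $M$ be a submanifold of $\sym$ of any dimension. Then $R_M:\Ec'(D)\to\Dc'(Y_M)$ is an FIO, and the following hold.
\begin{enumerate}
\item[(i)] If $D\cap P_s=\emptyset$ for every $s\in S$, then $R_M$ satisfies the Bolker condition.
\item[(ii)] If $\dim M=0$ and $D\cap P_s\neq\emptyset$ for some $s\in S$, then the Bolker condition fails, unless $(S,M)$ is exceptional.
\end{enumerate}
\end{theorem}

\begin{proof}
Where $\Psi=0$ we have $x\neq s$, because $t\neq0$. So $\dd_x\Psi=-2A(x-s)$ is nonzero there, and the weight $|\dd_x\Psi|$ is smooth nearby. Since also $\partial_t\Psi=1$, $R_M$ is an FIO. By \eqref{eq:C}, its canonical relation $\Cc$ is parametrized by the points $(s,A,\sigma,x)\in S\times M\times\dR\times D$ with $Q_A(x-s)\neq0$, and
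\begin{equation}\label{eq:PiL}
\Pi_L(s,A,\sigma,x)=\big(s,\ A,\ Q_A(x-s);\ \ 2\sigma\pi_sA(x-s),\ \alpha,\ \sigma\big),
\end{equation}
where $\alpha\in T_A^*M$ is the covector $B\mapsto-\sigma Q_B(x-s)$.

The parameters $s,A,\sigma$ reappear in the image. So two points with the same image can differ only in $x$, and a vector in the kernel of $\dd\Pi_L$ can point only in the $x$ direction. Hence $\Pi_L$ is an injective immersion if, for each fixed $s$ and $A$, the map
\[
F(x)=\big(Q_A(x-s),\ \pi_sA(x-s)\big)
\]
is an injective immersion on $D$. Since $F$ is a polynomial of degree two, for all $m,h\in\rn$ we have
\begin{equation}\label{eq:mid}
F(m+h)-F(m-h)\;=\;2\,\dd F_mh\;=\;\big(4(m-s)\cdot Ah,\ 2\pi_sAh\big).
\end{equation}
This vanishes exactly when $Ah$ is orthogonal both to $m-s$ and to $T_sS$.

\smallskip
(i) Being connected, $D$ lies in one of the open half-spaces bounded by $P_s$. So does the midpoint $m$ of any two points $m\pm h$ of $D$, and so does any point $m$ of $D$ itself. For such $m$, the vector $m-s$ and the space $T_sS$ span $\rn$. Thus \eqref{eq:mid} vanishes only if $Ah=0$, that is, $h=0$. The left side of \eqref{eq:mid} now shows that $F$ is injective on $D$, and the middle term shows that it is an immersion.

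\smallskip
(ii) Let $m\in D\cap P_s$, and choose $h$ so that $Ah$ is a nonzero normal to $S$ at $s$. Then $\dd F_mh=0$ by \eqref{eq:mid}. Since $\alpha$ is absent when $\dim M=0$, $\Pi_L$ is not an immersion at $(s,A,\sigma,m)$.

It remains only to choose this point off the omitted level $t=0$, that is, with $Q_A(m-s)\neq0$. Suppose no choice of $s,A,m$ achieves this, and let $U$ be the nonempty open set of $s\in S$ for which $P_s$ meets $D$. For $s\in U$ and $A\in M$, the form $Q_A$ vanishes on a nonempty open subset of $T_sS$, and so on all of $T_sS$. Then $A(T_sS)\perp T_sS$, which forces $n=2$. In the plane, $Q_A$ has at most two null directions, so the line $P_s$ is locally constant on $U$. For $s_0\in U$, the closed set $\{s\in S:P_s=P_{s_0}\}$ is therefore open, and so equals $S$. Thus $(S,M)$ is exceptional.
\end{proof}

\begin{remark}[The level $t=0$]
If the level $t=0$ is kept in $\Cc$, as it is in the proof in \cite{WHQ}, then the last paragraph above is not needed, and (ii) holds with no exception. The proof of (i) is unchanged, since its hypothesis already gives $x\neq s$.

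If that level is omitted, then the exception is necessary: an exceptional pair satisfies the Bolker condition for \emph{every} $D$. Indeed, let $S$ lie in the line $L$ with null direction $v$. If \eqref{eq:mid} vanishes with $h\neq0$, then $m\in L$ and $h\cdot Av=0$. As $v\cdot Av=0$ and $n=2$, the vector $h$ is parallel to $v$. So $m$ and $m\pm h$ all lie on $L$, where $t=0$, and they give no points of $\Cc$. For instance, if $S$ is an interval of the $x_1$ axis and $Q_A(u)=2u_1u_2$, then $F(x)=(2(x_1-s_1)x_2,\,x_2)$, which is visibly an injective immersion wherever its first component is nonzero.
\end{remark}

\begin{remark}
In case (i), $\Pi_L$ is also an embedding in the topological sense. The proof did not use $\alpha$, so deleting $\alpha$ from \eqref{eq:PiL} leaves an injective immersion between manifolds of the same dimension, $2n+\dim M$. This is a diffeomorphism onto an open set, and its inverse provides a continuous left inverse of $\Pi_L$. Note also that the proof of (i) does not use the connectedness of $S$, and that the weight in \eqref{eq:R} plays no part beyond being smooth.
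\end{remark}

\subsection{Mirror points and artifacts}

The identity \eqref{eq:mid} has a geometric meaning. For $h\neq0$, the points $z$ with $Q_A(m+h-z)=Q_A(m-h-z)$ form the hyperplane $(m-z)\cdot Ah=0$, which is the bisector of $m\pm h$ with respect to $Q_A$. So $F$ takes the same value at two distinct points exactly when their bisector is $P_s$. These are the mirror points of \cite{WHQ}, at which artifacts can appear. For $A=I$ they are the reflections of \cite{SU,NP}.

Since $\alpha$ is also quadratic in $x$, the same identity decides the Bolker condition for all $M$ and $D$.

\begin{proposition}\label{prop:exact}
Let $D\subset\rn$ be any open set. For $s\in S$ and $A\in M$, put $w=A^{-1}\nu$, where $\nu$ is a unit normal to $S$ at $s$. The Bolker condition fails for $R_M$ if and only if there are $s\in S$, $A\in M$, $m\in P_s$ and $\lambda\in\rr$ such that
\[
m\pm\lambda w\in D,\qquad Q_A(m+\lambda w-s)\neq0,\qquad (m-s)\cdot Bw=0\ \text{ for all }B\in T_AM.
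\]
\end{proposition}

\begin{proof}
Let $G$ be the map $F$ with the further components $Q_B(x-s)$, where $B$ runs over a basis of $T_AM$. By \eqref{eq:PiL}, the Bolker condition holds if and only if each $G$ is an injective immersion on $\{x\in D:Q_A(x-s)\neq0\}$. As before, $G(m+h)-G(m-h)=2\,\dd G_mh$, and the new components of this vector are $4(m-s)\cdot Bh$. For $h\neq0$, it vanishes exactly when $h$ is a multiple of $w$, $m\in P_s$, and $(m-s)\cdot Bw=0$ for all $B\in T_AM$. So the stated conditions describe the failures of injectivity when $\lambda\neq0$, and the failures of the immersion property when $\lambda=0$.
\end{proof}

\subsection{Examples}

\begin{example}[Centers on the boundary of a convex set]
Let $D$ be an open convex set with smooth boundary $S$. Each $P_s$ is a supporting plane and so misses $D$. Hence $R_M$ satisfies the Bolker condition for every $M$, which is \cite[Corollary 3.2]{WHQ}.
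\end{example}

\begin{example}[An open set of matrices]
Let $M$ be open in $\sym$, and put $u=m-s$ in Proposition \ref{prop:exact}. Taking $B=uw^T+wu^T$ gives $|u|^2|w|^2+(u\cdot w)^2=0$, so $m=s$. Hence the Bolker condition holds for every convex open set $D$ disjoint from $S$, however the tangent planes meet it. This shows that the hypothesis $\dim M=0$ cannot be dropped from Theorem \ref{thm:main}(ii).
\end{example}

\section{Conclusions and further work}

We derived the theorem of \cite{WHQ} from the single identity \eqref{eq:mid}, and determined exactly when the omission of $t=0$ affects its converse. The same identity gave a necessary and sufficient condition for every manifold of matrices. The argument depends on the defining function having degree two in $x$. It would be of interest to know for which other families of surfaces the injectivity of the left projection follows from the immersion property in a similar way.

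\end{document}
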